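# A short proof of exponential tails for self-similar coagulation profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niethammer and Velázquez proved pointwise exponential upper and lower bounds for finite-mass self-similar profiles of Smoluchowski's equation, for possibly singular kernels of homogeneity zero. We give a short, elementary proof. The upper bound follows from one pointwise estimate, applied to the profile multiplied by a truncated exponential. The lower bound follows from a subadditivity inequality. The same two facts give their theorems on the existence of the decay rate and of the prefactor, without differentiability of the kernel and with positivity required only in an arbitrarily thin cone around the diagonal.

## 1. Results and background

Let $K:(0,\infty)^2\to[0,\infty)$ be measurable. Assume that, for some $K_0,k_0>0$, $\alpha\in[0,1)$ and $\kappa\in(0,1]$,

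$$K(y,z)\le K_0\big((y/z)^\alpha+(z/y)^\alpha\big)\quad\text{for all } y,z>0, \tag{K1}$$

$$K(y,z)\ge k_0\quad\text{if } |y-z|\le\kappa(y+z). \tag{K2}$$

For $g\ge0$ put

$$Q[g](x)=\iint_{0<y<x<y+z} yK(y,z)\,g(y)g(z)\,dy\,dz .$$

As in [NV], a *profile* is a continuous function $f:(0,\infty)\to[0,\infty)$ such that

$$x^2f(x)=Q[f](x)\ \text{ for a.e. } x>0,\qquad 0<M:=\int_0^\infty xf(x)\,dx<\infty. \tag{1}$$

If $K$ is symmetric and homogeneous of degree zero, (1) is the equation for self-similar solutions $t^{-2}f(\xi/t)$ of Smoluchowski's coagulation equation. The main theorem is the following.

**Theorem 1.** *Assume (K1) and (K2). For every profile $f$ there are $C_1,C_2,a_1,a_2>0$ such that*

$$C_1e^{-a_1x}\le f(x)\le C_2e^{-a_2x}\qquad\text{for all }x\ge1 .$$

The proof also leads to two refinements.

**Theorem 2.** *Under the same assumptions, $a=\lim_{x\to\infty}x^{-1}\log(1/f(x))$ exists and lies in $(0,\infty)$.*

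**Theorem 3.** *Under the same assumptions, $u(x)=e^{ax}f(x)$ satisfies $cR\le\int_1^Ru\le CR$ for some $c,C>0$ and all large $R$.*

*Suppose also that $K$ is continuous and homogeneous of degree zero. Then every sequence $R_j\to\infty$ has a subsequence along which $u(R_jx)\,dx$ converges vaguely on $(0,\infty)$ to a measure $\mu\neq0$, and*

$$\int x^2\phi(x)\,\mu(dx)=\frac1a\iint yK(y,z)\,\phi(y+z)\,\mu(dy)\mu(dz)\qquad\text{for all }\phi\in C_c([0,\infty)). \tag{2}$$

For symmetric $K$, (2) is the weak form of $x\mu(x)=\frac1{2a}\int_0^xK(y,x-y)\mu(y)\mu(x-y)\,dy$.

### Previous work

Exponential decay of profiles was proved for kernels of the form $x^py^r+x^ry^p$ by Escobedo and Mischler [EM], and for sum kernels by Fournier and Laurençot [FL]. Ferreira, Franco and Velázquez [FFV] proved an exponential upper bound for the profiles they construct for an equation with injection. At homogeneity zero their result requires $\alpha<1/2$.

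Theorem 1 is due to Niethammer and Velázquez [NV, Theorem 1.1], and I know of no other proof in this generality. Their upper bound comes from an induction giving $\int x^\gamma f\le\gamma^\gamma e^{A\gamma}$. This uses a $\gamma$-dependent partition of the ratios $y/z$, built in several stages. They then reach pointwise bounds by iterating a weakly singular integral inequality. Both steps become longer as $\alpha\uparrow1$.

They also proved Theorem 2 for $\kappa>1/3$ and Theorem 3 for $\kappa=1$ [NV, Theorems 1.2, 1.3 and §5.1]. In both cases $K$ must be differentiable, with a bound on its derivative. Their proof of Theorem 2 needs $BV$ regularity of $f$, a one-sided estimate for the derivative of $x^{-1}\log f$, and doubling and flatness lemmas.

### What is new

* The proof of Theorem 1 (§§2–3) uses no moment of order above one, no partition beyond $z\le y$ versus $z>y$, and no passage from integral to pointwise decay. It is the same for all $\alpha<1$.
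* Theorems 2 and 3 hold for every $\kappa>0$, without differentiability of $K$. The short §4 replaces Sections 3 and 4 of [NV].

No result from the literature is used beyond textbook analysis. Borrowed ideas are credited where they occur. We do not treat the separate question of uniqueness for (2) with nearly constant kernels, for which see [NV, Theorem 1.4] and [NTV].

Below, $c$ and $C$ denote positive constants that may change from line to line. We use without comment that an a.e. inequality between continuous functions on an interval holds everywhere on it.

## 2. Subsolutions decay exponentially

Call a continuous function $g:(0,\infty)\to[0,\infty)$ a *subsolution* if

$$x^2g(x)\le Q[g](x)\ \text{ a.e.}\qquad\text{and}\qquad I(g):=\int_0^\infty(x^{1-\alpha}+x)\,g(x)\,dx<\infty .$$

Since $x<y+z$ on the domain of integration of $Q$, we have the following invariance.

> **(∗)** Let $w>0$ be continuous and nondecreasing, with $w(y+z)\le w(y)w(z)$. If $g$ is a subsolution and $I(wg)<\infty$, then $wg$ is a subsolution.

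For exponential $w$ this is noted in [NV, Lemma 5.1], after decay has been established. We use it with bounded $w$ to prove the decay itself.

**Proposition 4.** *Assume (K1). For every subsolution $g$ there are $C,\delta>0$ such that $g(x)\le Ce^{-\delta x}$ for $x\ge1$.*

**Proof.** *Step 1: a pointwise estimate.* If $y<x<y+z$, then $\max(y,z)>x/2$. So (K1) gives

$$yK(y,z)\le4K_0\,x^{\alpha-1}\cdot\begin{cases}y^2z^{-\alpha}&\text{if } z\le y,\\ y^{1-\alpha}z&\text{if } z>y.\end{cases}$$

In the first case, for fixed $z$, the variable $y$ lies in $(x/2,x)\cap(x-z,x)$, an interval of length at most $z$. In the second case we simply integrate over all $y$ and $z$. This gives

$$x^2g(x)\le4K_0\,x^{\alpha-1}I(g)\Big(\max_{x/2\le y\le x}y^2g(y)+I(g)\Big). \tag{3}$$

*Step 2: a finite norm.* Choose $x_0\ge2$ with $4K_0x_0^{\alpha-1}I(g)\le\frac12$. Let $S$ be the maximum of $x^2g(x)$ on an interval $[1,X]$. Either $S$ is attained in $[1,x_0]$, or (3) gives $S\le\frac12(S+I(g))$, that is, $S\le I(g)$. Hence

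$$\|g\|:=I(g)+\sup_{x\ge1}x^2g(x)<\infty .$$

Now (3) gives $x^2g(x)\le4K_0x^{\alpha-1}\|g\|^2$ for $x\ge2$. Inserting this into the definition of the norm, we find that every subsolution satisfies

$$\|g\mathbf 1_{(R,\infty)}\|\le\varepsilon_R\|g\|^2\quad\text{for }R\ge2,\qquad\text{where }\ \varepsilon_R=\frac{12K_0}{1-\alpha}R^{\alpha-1}. \tag{4}$$

*Step 3: truncated weights.* Fix $R\ge2$ with $36\,\varepsilon_R\|g\|\le1$, and put

$$g_n(x)=2^{\min(x/R,\,n)}g(x),\qquad n=0,1,2,\dots$$

Each $g_n$ is a subsolution by (∗). We have $g_{n+1}\le2g$ on $(0,R]$, and $g_{n+1}\le2g_n$ everywhere. Applying (4) to $g_{n+1}$ gives

$$\|g_{n+1}\|\le2\|g\|+\varepsilon_R\|g_{n+1}\|^2\le2\|g\|+4\varepsilon_R\|g_n\|^2 .$$

Since $g_0=g$, induction yields $\|g_n\|\le3\|g\|$ for all $n$. Letting $n\to\infty$, we obtain $x^2\,2^{x/R}g(x)\le3\|g\|$ for $x\ge1$. ∎

## 3. Proof of Theorem 1

Let $f$ be a profile. Put

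$$q=\sqrt{1+\kappa}\in(1,\sqrt2\,],\qquad W(y)=\int_y^{qy}f(x)\,dx .$$

By (K2), $K\ge k_0$ on every square $[y,q^2y]^2$. Keeping only the rectangle $(y,qy)\times(z,qz)$ in the integral $Q[f](x)$, we get

$$x^2f(x)\ge k_0\,y\,W(y)W(z)\qquad\text{if } y\le z\le qy\ \text{ and }\ qy\le x\le y+z. \tag{5}$$

### The upper bound

Take $z=y$ in (5), divide by $x^2$, and integrate over $qy\le x\le q^2y$. This gives

$$W(qy)\ge c_0W(y)^2,\qquad c_0=k_0(q-1)/q^2. \tag{6}$$

If $c_0W(y)\ge1$ for some $y$, then $c_0W(q^ny)\ge1$ for all $n$. This contradicts $W(t)\le M/t$. Hence $W<1/c_0$, which is the a priori bound of [NV, Lemma 2.1]. Summing over the intervals $[rq^{-n-1},rq^{-n}]$, $n\ge0$, we obtain

$$\int_0^rx^{1-\alpha}f(x)\,dx\le Cr^{1-\alpha}\qquad\text{for all } r>0. \tag{7}$$

Thus $I(f)<\infty$, and Proposition 4 gives the upper bound.

### Positivity

Let $r=\inf\{x:f(x)>0\}$, and suppose that $r>0$. For $r\le y\le2r$ and $z\ge r$, (K1) gives $yK(y,z)\le Cz$. By (1),

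$$f(x)\le CM\int_r^xf(y)\,dy\qquad\text{for } r\le x\le2r .$$

Gronwall's lemma gives $f=0$ on $[r,2r]$, contrary to the definition of $r$.

So there are arbitrarily small $y$ with $W(y)>0$. For such $y$ and every $n\ge0$, (6) gives $W(q^ny)>0$, and then (5) gives $f>0$ on $[q^{n+1}y,q^{n+2}y]$. Therefore $f>0$ on $(0,\infty)$.

### The lower bound

Put $y_0=1/(q-1)>2$, so that $W(t)\ge\int_t^{t+1}f$ for $t\ge y_0$. Let $y_0\le y\le z\le qy$. We apply (5) to the pair $y+1,\ z+1$ and to $x\in[y+z+1,\,y+z+2]$. This is allowed because $q(y+1)\le2y+1$. Since $x\le4y$, we get

$$W(y+z+1)\ge\frac{k_0}{16y}\,W(y+1)W(z+1).$$

As $y(y+z)\le3yz$, the continuous function

$$b(y)=-\log\frac{k_0W(y+1)}{48\,y}$$

therefore satisfies

$$b(y+z)\le b(y)+b(z)\qquad\text{for } y_0\le y\le z\le qy. \tag{8}$$

In particular $b(2y)/(2y)\le b(y)/y$. So on $[y_0,\infty)$ the quotient $b(y)/y$ is at most its maximum on $[y_0,2y_0]$. Hence $W(y)\ge ce^{-Cy}$ for large $y$. Finally, (5) with $y=z=x/2$ reads

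$$f(x)\ge\frac{k_0}{2x}\,W(x/2)^2 . \tag{9}$$

This proves the lower bound for large $x$. Since $f$ is positive and continuous, the bound holds for all $x\ge1$ after decreasing $C_1$. Theorem 1 is proved. ∎

**Remark (uniform constants; not used later).** As in [NV, Lemma 2.3], $C_2$ and $a_2$ can be chosen to depend only on $K_0,k_0,\alpha,\kappa,M$. By (7), $I(f)$ is bounded in terms of these data, and hence so is $x_0$. By Steps 2 and 3 of Proposition 4, it remains to bound $h=x^2f$ on $[1,x_0]$.

In the case $z\le y$ of Step 1, use (7) for $z\le r$, and use $\int_{x/2}^xh\le xM$ and $\int_r^\infty z^{-\alpha}f\le I(f)/r$ for $z>r$. This gives

$$h(x)\le Cr^{1-\alpha}\max_{[x-r,x]}h+C/r\qquad\text{for } \tfrac12\le x\le x_0,\ 0<r<x,$$

with $C$ depending only on the data. Let $S$ be the maximum of $(x-\frac12)h(x)$ on $[\frac12,x_0]$. At a maximum point take $r=\eta(x-\frac12)$ with $0<\eta\le\frac12$. Then $S\le C\eta^{1-\alpha}S+C/\eta$, and a small $\eta$ gives the required bound.

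## 4. Proof of Theorem 2

Inequality (8) is subadditivity for comparable arguments. For sequences, Fekete's lemma under such a restriction is due to de Bruijn and Erdős [BE] for ratio $2$, and to Füredi and Ruzsa [FR] for any ratio above $1$. We give a direct argument for our continuous function $b$.

By (8), the continuous functions $\gamma_n(x)=b(2^nx)/(2^nx)$ on $(y_0,\infty)$ are nonincreasing in $n$. They are bounded below because $W$ is bounded. Their limit $\gamma$ is therefore finite and upper semicontinuous, and $\gamma(2x)=\gamma(x)$. All its values are taken on $[2y_0,4y_0]$, so it attains a maximum $a$.

For each $x>y_0$ and all sufficiently small $t>0$, (8) gives in the limit

$$2x\,\gamma(x)\le(x-t)\gamma(x-t)+(x+t)\gamma(x+t).$$

If $\gamma(x)=a$, this forces $\gamma(x\pm t)=a$. So the nonempty closed set $\{\gamma\ge a\}$ is also open, and $\gamma\equiv a$. By Dini's theorem, $\gamma_n\to a$ uniformly on $[2y_0,4y_0]$. Thus $b(y)/y\to a$, that is,

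$$W(y)=e^{-ay+o(y)}\qquad\text{as } y\to\infty .$$

By (9), $f(x)\ge e^{-ax+o(x)}$. In particular $a>0$, by the upper bound of Theorem 1.

Conversely, let $0<\lambda<a$. Since $\int_y^{y+1}f\le W(y)$ for $y\ge y_0$, we have $I(e^{\lambda x}f)<\infty$. By (∗), $e^{\lambda x}f$ is a subsolution, so it is bounded on $[1,\infty)$ by Proposition 4. As $\lambda<a$ is arbitrary, $f(x)\le e^{-ax+o(x)}$. ∎

## 5. Proof of Theorem 3

As in [NV, §5.1], we bound averages of $u$, using a differential inequality for a Laplace transform, and then pass to the limit in the weak formulation.

*Step 1: upper bound for averages.* For $0<\lambda<a$ and $R>y_0$ put

$$U(R)=\frac1R\int_{R+1}^{qR}e^{\lambda x}f(x)\,dx .$$

Multiply (1) by $x^{-2}e^{\lambda x}$ and integrate over $[2R+1,2qR]$. Keep only $y,z\in[R+1,qR]$ and $x\in(y+z-1,y+z)$. There $K\ge k_0$, $y/x^2\ge1/(8R)$ and $e^{\lambda x}\ge e^{-a}e^{\lambda(y+z)}$. Hence

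$$U(2R)\ge c_1U(R)^2,\qquad c_1=k_0e^{-a}/16 .$$

By Theorem 2, $U(R)\to0$ as $R\to\infty$. So $U<1/c_1$, exactly as after (6). Letting $\lambda\uparrow a$ gives $\int_{R+1}^{qR}u\le R/c_1$. For large $R$ this interval contains $[\sqrt q\,R,qR]$. Summing a geometric series, we obtain

$$\int_1^Ru\le CR\qquad\text{for } R\ge1. \tag{10}$$

*Step 2: lower bound for a Laplace transform.* For $a/2\le\lambda<a$ and $-\alpha\le\beta\le2$ put

$$P_\beta(\lambda)=\int_1^\infty x^\beta e^{\lambda x}f(x)\,dx,\qquad V=P_{-\alpha},\qquad \ell=(P_2/V)^{1/(2+\alpha)} .$$

The $P_\beta$ are finite and bounded below by a positive constant. Multiply (1) by $e^{\lambda x}$ and integrate, using (K1) and

$$\int_y^{y+z}e^{\lambda x}\,dx\le C\min(1,z)\,e^{\lambda(y+z)}.$$

The resulting double integrals factor. In each factor the integral over $(0,1)$ is bounded by (7), so it can be absorbed into the corresponding $P_\beta$. Thus, with $C$ independent of $\lambda$,

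$$P_2\le C\,(P_{1+\alpha}P_{-\alpha}+P_{1-\alpha}P_\alpha).$$

Hölder's inequality gives $P_\beta\le V\ell^{\beta+\alpha}$. Therefore $V\ell^{2+\alpha}\le CV^2\ell^{1+2\alpha}$. With $p=1/(1-\alpha)$, this yields

$$\ell\le CV^p,\qquad V'=P_{1-\alpha}\le V\ell\le CV^{1+p}.$$

If $V$ stayed bounded as $\lambda\uparrow a$, so would $\ell$ and $P_2$, and then $I(u)<\infty$. By (∗) and Proposition 4, $u$ would decay exponentially, contradicting Theorem 2. Hence $V^{-p}\to0$ as $\lambda\uparrow a$. Since $V^{-p}$ has bounded derivative, $V(\lambda)^{-p}\le C(a-\lambda)$. That is,

$$V(a-1/R)\ge cR^{1-\alpha}\qquad\text{for } R\ge2/a. \tag{11}$$

*Step 3: compactness and nontriviality.* For $R\ge1$ put

$$u_R(x)=u(Rx),\qquad\rho_R(x)=x^{-\alpha}e^{-x}\min(1,Rx)\,u_R(x).$$

By (7), $\int_0^{1/R}\rho_R\le CR^{\alpha-1}$. By (10), $\int_r^{2r}\rho_R\le Cr^{1-\alpha}e^{-r}$ for $r\ge1/R$. Summing over dyadic intervals gives

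$$\int_0^\infty\rho_R\le C,\qquad\int_{(0,\infty)\setminus[1/L,L]}\rho_R\le CL^{\alpha-1}\qquad\text{for } R\ge L\ge1. \tag{12}$$

On the other hand, (11) gives $\int_0^\infty\rho_R\ge R^{\alpha-1}V(a-1/R)\ge c$ for large $R$. So for one sufficiently large $L$ we have $\int_{1/L}^Lu_R\ge c$ for all large $R$. After rescaling, this gives $\int_1^Ru\ge cR$ for large $R$. It also shows that every vague limit $\mu$ of $u_R\,dx$ as $R\to\infty$ is nonzero. Such limits exist along subsequences by (10), and $\int x^{-\alpha}e^{-x}\mu(dx)<\infty$ by (12).

*Step 4: the limit equation.* Now let $K$ be continuous and homogeneous of degree zero, and let $\phi\in C_c([0,\infty))$. Rescaling (1) and integrating against $\phi$ gives

$$\int x^2\phi\,u_R\,dx=\iint yK(y,z)\,\psi_R(y,z)\,u_R(y)u_R(z)\,dy\,dz, \tag{13}$$

where

$$\psi_R(y,z)=\int_0^{Rz}\phi(y+z-s/R)\,e^{-as}\,ds .$$

As $R\to\infty$, $\psi_R\to\phi(y+z)/a$ locally uniformly on $(0,\infty)^2$. Since $|\phi(x)|\le Ce^{-2x}$, for $R\ge\max(1,4/a)$ we have

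$$|\psi_R(y,z)|\le C\min(1,Rz)\,e^{-2(y+z)}.$$

Moreover $K(y,z)\le2K_0(yz)^{-\alpha}(y+z)^{2\alpha}$ and $y\le(1+y)\min(1,Ry)$. So the two integrands in (13) are bounded in absolute value by $C\rho_R(x)$ and $C\rho_R(y)\rho_R(z)$ respectively.

Insert in each variable a cutoff in $C_c((0,\infty))$ that takes values in $[0,1]$ and equals $1$ on $[1/L,L]$. By (12), this changes each side of (13) by $O(L^{\alpha-1})$, uniformly for large $R$. Let $R\to\infty$ along the subsequence. Then let $L\to\infty$, using dominated convergence and $\int x^{-\alpha}e^{-x}\mu(dx)<\infty$. This gives (2). ∎
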